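\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\xx{\mathbf{x}}
\def\ta{\mathtt{a}}
\def\tb{\mathtt{b}}
\def\CR{\mathrm{E}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}
\begin{frontmatter}
\title{On minimal critical exponent of balanced sequences: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dvo\v r\'akov\'a, Opo\v censk\'a, Pelantov\'a and Shur proved that a balanced sequence over $d\ge 11$ letters has critical exponent at least $\frac{d-1}{d-2}$, and that equality is possible for every even $d\ge 12$. We give a short self-contained proof of both statements. The lower bound, valid for all $d\ge 4$, is read off a single right special factor of length $d$. The upper bound comes from comparing two pieces of an orbit of a circle rotation.
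\end{abstract}
\end{frontmatter}

\section{Introduction}

How far an infinite sequence can avoid repeating itself is a question going back to Thue \cite{Thue06}. The usual measure is the \emph{critical exponent}, the supremum of the ratio of length to period over the factors of the sequence. Dejean \cite{Dej72} predicted its least possible value for each alphabet size $d$, in particular the value $\frac{d}{d-1}$ for $d\ge5$. The last cases of her conjecture were settled in \cite{CuRa11,Rao11}. The same minimum has been sought within narrower classes, such as Sturmian \cite{CaLu00}, episturmian \cite{DP23} and rich sequences \cite{CMR20,DMP26}.

Our subject is the class of balanced sequences. Rampersad, Shallit and Vandomme \cite{RSV19} proposed $\frac{d-2}{d-3}$ as the minimum in this class for $d\ge5$, and this value is correct up to $d=10$ \cite{Bar20,BaSh19,DDP23}. Dvo\v r\'akov\'a, Opo\v censk\'a, Pelantov\'a and Shur \cite{DOPS22} then showed that $\frac{d-1}{d-2}$ is a lower bound for every $d\ge11$ and is the minimum for every even $d\ge12$.

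Theirs is the only proof we know of. For the lower bound, it follows patterns through the cylindric representation of Pansiot words and arrives at a rational letter frequency, which Hubert's description of balanced sequences \cite{Hubert00} forbids. For the upper bound, it combines a formula for the critical exponent in terms of bispecial factors and return words with results on the Parikh vectors and derived sequences of Sturmian sequences. The same tools underlie the later work \cite{DP22} on the asymptotic critical exponent.

In this paper we prove the theorem of \cite{DOPS22} without any of these tools. In Section~\ref{s:lower}, the two extensions of one right special factor exhibit an unbalanced pair of factors. In Section~\ref{s:upper}, we bound the repetitions in the extremal sequences by looking at the highest point in a piece of a rotation orbit. Everything we use is proved below.

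Several ingredients are borrowed. The extremal sequences are exactly those of \cite{DOPS22}. From there we also take the divisibility property \eqref{eq:div}, the separate treatment of short factors, and the two local constraints that open Section~\ref{s:lower}, which go back to Pansiot \cite{Pan84}. Rotations are an established way to study repetitions in Sturmian sequences \cite{Fici16,Pel15}. Our three lemmas are versions of classical facts, credited where they appear. What we add is the argument with a right special factor and the direct derivation of the upper bound from these lemmas.

\section{Preliminaries}

Let $\vv=v_0v_1v_2\cdots$ be a sequence over a finite alphabet. A word $w$ of length $|w|$ \emph{occurs at} $i$, and is a \emph{factor} of $\vv$, if $w=v_i\cdots v_{i+|w|-1}$. We write $|w|_a$ for the number of letters $a$ in $w$. The sequence is \emph{balanced} if $|w|_a-|w'|_a\le1$ for all letters $a$ and all factors $w,w'$ of equal length.

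The \emph{exponent} of a non-empty word is its length divided by its least period, and the \emph{critical exponent} $\CR(\vv)$ is the supremum of the exponents of the factors of $\vv$. A non-empty word $w$ \emph{repeats at distance} $p\ge1$ if it occurs at $i$ and at $i+p$ for some $i$. Such a pair of occurrences is the same thing as a factor of length $p+|w|$ with period $p$. Hence
\begin{equation}\label{eq:E}
\CR(\vv)=1+\sup\Big\{\frac{|w|}{p} : w \text{ repeats in } \vv \text{ at distance } p\Big\}.
\end{equation}

A factor $w$ is \emph{right special} if $wa$ is a factor for at least two letters $a$. If $\CR(\vv)$ is finite, then $\vv$ has a right special factor of each length $n\ge1$ (cf.\ \cite{MoHe38}). Otherwise any $n$ consecutive letters would determine the next one. Since some factor of length $n$ occurs twice, $\vv$ would be eventually periodic, and $\CR(\vv)$ would be infinite.

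The rest of this section is needed only for the upper bound.

\subsection{Sturmian sequences}\label{s:sturmian}

Fix an irrational number $s>1$ and put $t=2s+1$. The \emph{height} of a position $n\ge0$ is the number $h_n\in[0,t)$ congruent to $(n+1)s$ modulo $t$. Define $\uu=u_0u_1\cdots$ by $u_n=\tb$ if $h_n<s+1$, and $u_n=\ta$ otherwise. This is the standard Sturmian sequence whose \emph{slope}, the ratio of the frequencies of $\ta$ and $\tb$, equals $\frac{s}{s+1}$; we use only its definition.

Reading $\tb$ raises the height by $s$, and reading $\ta$ lowers it by $s+1$. Thus $\tb\tb$ occurs at $n$ exactly when $h_n<1$, while $\ta\ta$ and $\tb\tb\tb$ never occur.

Consider the lattice
$$
\Lambda=\{(q,\xi)\in\Z\times\mathbb R : \xi\equiv qs \pmod t\}.
$$
It has the basis $(1,s),(0,t)$, and so also the basis $(1,s),(2,-1)$. If the word $u_i\cdots u_{i+p-1}$ has $A$ letters $\ta$ and $B$ letters $\tb$, then the height difference $\Delta=h_{i+p}-h_i$ satisfies
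\begin{equation}\label{eq:Delta}
(p,\Delta)=B\,(1,s)+A\,(1,-s-1),
\end{equation}
where both $(1,s)$ and $(1,-s-1)$ lie in $\Lambda$.

The next lemma says that a word occurring at two very different heights is short. The step forward or backward in its proof is familiar from the three distance theorem \cite{AlBe98,Sla67}.

\begin{lemma}\label{l:top}
Let $w$ occur in $\uu$ at $i$ and $i+p$, and let $\Delta=h_{i+p}-h_i$. If $(q,\xi),(q',\xi')\in\Lambda$ satisfy $q,q'\ge1$ and $-|\Delta|\le\xi'<0<\xi\le|\Delta|$, then
$$
|w|\le q+q'-2.
$$
\end{lemma}

\begin{proof}
Equal letters change the height equally, so $h_{j+p}-h_j=\Delta$ for $i\le j\le i+|w|$. The lower of the two occurrences therefore gives an interval $J$ of $|w|+1$ positions, all of height less than $t-|\Delta|$. Take $j\in J$ of greatest height. The numbers $h_j+\xi$ and $h_j-\xi'$ lie in $(h_j,t)$. If $j+q$ or $j-q'$ belonged to $J$, its height would be one of these numbers, contrary to the choice of $j$. So $J$ lies strictly between $j-q'$ and $j+q$, and $|w|+1\le q+q'-1$.
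\end{proof}

\subsection{Balanced sequences}

For an integer $\delta\ge1$, the \emph{$\delta$-colouring} of $\uu$ is the sequence $\xx$ over $2\delta$ letters in which the successive $\ta$'s of $\uu$ are renamed cyclically $1,2,\dots,\delta$, and the successive $\tb$'s are renamed cyclically $1',2',\dots,\delta'$. We write $\pi(w)$ for the word over $\{\ta,\tb\}$ underlying a factor $w$ of $\xx$. The following is an easy special case of Hubert's theorem \cite{Hubert00}.

\begin{lemma}\label{l:balanced}
The sequence $\xx$ is balanced.
\end{lemma}

\begin{proof}
Fix a length $p$. By \eqref{eq:Delta} we have $|tB-(s+1)p|=|\Delta|<t$, so there is an integer $N$ such that every factor of $\uu$ of length $p$ has $N$ or $N+1$ letters $\tb$. In a factor of $\xx$ of length $p$, a given primed letter thus appears at least $\lfloor N/\delta\rfloor$ and at most $\lceil (N+1)/\delta\rceil=\lfloor N/\delta\rfloor+1$ times. As $A=p-B$, the same reasoning applies to the unprimed letters.
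\end{proof}

\section{Lower Bound on Critical Exponent}\label{s:lower}

\begin{theorem}\label{t:lower}
Every balanced sequence $\vv$ over $d\ge4$ letters has a factor of exponent at least $\frac{d-1}{d-2}$. In particular, $\CR(\vv)\ge\frac{d-1}{d-2}$.
\end{theorem}

\begin{proof}
Suppose that all exponents are less than $1+\frac1{d-2}$. Since $\frac2d\ge\frac1{d-2}$,
\begin{itemize}
\item[(i)] any $d-1$ consecutive letters of $\vv$ are distinct;
\item[(ii)] no word of length $2$ repeats at distance $d$ or less.
\end{itemize}
Take a right special factor $abX$ of length $d$, where $a$ and $b$ are letters. By (i), the word $bX$ contains every letter exactly once, except for one missing letter $c$. By (i) again, only $b$ and $c$ can follow $X$. Hence both $abXb$ and $abXc$ are factors.

By (i), the letter $a$ differs from $b$ and from the first $d-3$ letters of $X$. It also differs from the last letter of $X$, or else $ab$ would repeat at distance $d-1$ in $abXb$. So $a=c$, and $abXae$ is a factor for some letter $e$. By (ii), $e\ne b$.

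Now $bXb$ and $Xae$ are factors of length $d$. The first has two letters $b$ and the second has none, so $\vv$ is not balanced.
\end{proof}

\section{Balanced Sequences Attaining the Bound}\label{s:upper}

Let $d=2\delta$ with $\delta\ge6$. Put $k=\lfloor\delta/2\rfloor$ and
$$
(m,\lambda)=
\begin{cases}
\big(1,\frac{1+\sqrt5}{2}\big) & \text{if } \delta\ge7,\\[2pt]
\big(2,1+\sqrt2\big) & \text{if } \delta=6,
\end{cases}
$$
so that $\lambda^2=m\lambda+1$. Let $\uu$ be the sequence of Section~\ref{s:sturmian} with $s=k+1/\lambda$, and let $\xx_{2\delta}$ be its $\delta$-colouring. The slope of $\uu$ has the continued fraction $[0,1,k,\overline{m}]$, so these are the sequences of \cite{DOPS22}. From $k<s<k+1$ we get
\begin{equation}\label{eq:s}
\frac{\delta+1}{2}<s+1<\delta-1.
\end{equation}

\begin{theorem}\label{t:upper}
For every $\delta\ge6$, the sequence $\xx_{2\delta}$ is balanced and $\CR(\xx_{2\delta})=\frac{2\delta-1}{2\delta-2}$.
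\end{theorem}

\begin{example}
For $\delta=6$ we have $s=2+\sqrt2$, $\uu=\mathtt{babababbabababba}\cdots$ and
$$
\xx_{12}=1'\,1\,2'\,2\,\underline{3'\,3\,4'\,5'\,4\,6'\,5\,1'\,6\,2'\,3'}\,1\cdots.
$$
The underlined factor has exponent $\frac{11}{10}$.
\end{example}

For the rest of the section, let a non-empty word $w$ occur in $\xx_{2\delta}$ at $i$ and $i+p$, where $p\ge1$, and let $A,B,\Delta$ be as in \eqref{eq:Delta}. Our goal is the inequality $p\ge(2\delta-2)|w|$.

If $\pi(w)$ contains $\ta$, then the first $\ta$'s of the two occurrences receive the same colour, and their ranks among the $\ta$'s of $\uu$ differ by $A$. The same holds for $\tb$ and $B$. Therefore
\begin{equation}\label{eq:div}
\delta\mid A \ \text{ if $\pi(w)$ contains $\ta$},\qquad
\delta\mid B \ \text{ if $\pi(w)$ contains $\tb$}.
\end{equation}

\subsection{Repetitions of short factors}

\begin{proposition}\label{p:short}
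If $\pi(w)\in\{\ta,\tb,\tb\tb\}$, then $p\ge(2\delta-2)|w|$.
\end{proposition}

\begin{proof}
If $\pi(w)=\ta$, then $A\ge\delta$ by \eqref{eq:div}. Since $u_{i+p}=\ta$ and $\ta\ta$ is not a factor, $p\ge2A\ge2\delta$.

Otherwise $B=r\delta$ for an integer $r\ge1$. With $\ell=B-A$, equation \eqref{eq:Delta} reads
$$
p=2r\delta-\ell,\qquad \Delta=(s+1)\ell-r\delta.
$$
As $\Delta\le h_{i+p}<s+1$, we get $\ell-1<\frac{r\delta}{s+1}<2r$ from \eqref{eq:s}. So $\ell\le2r$ and $p\ge(2\delta-2)r$. This is enough unless $\pi(w)=\tb\tb$ and $r=1$. In that case $h_i,h_{i+p}<1$, so $|\Delta|<1$. But \eqref{eq:s} gives $\Delta<-1$ if $\ell\le1$, and $\Delta>1$ if $\ell\ge2$.
\end{proof}

\subsection{Repetitions of the remaining factors}

We shall apply Lemma~\ref{l:top} to the vectors $z_n=\big(q_n,(-1)^n\lambda^{1-n}\big)$, $n\ge0$, where
$$
q_0=2(k-m)+1,\qquad q_1=2,\qquad q_{n+1}=mq_n+q_{n-1}.
$$
All $q_n$ are positive, $q_1<q_2<\cdots$, and $q_2=2k+1$. Since $\lambda^2=m\lambda+1$,
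$$
z_0=(1,s)+(k-m)(2,-1),\qquad z_1=(2,-1),\qquad z_{n+1}=mz_n+z_{n-1}.
$$
Hence each pair $z_n,z_{n+1}$ is a basis of $\Lambda$. The next lemma is Lagrange's best approximation property with its usual proof; compare its use for Fibonacci numbers in \cite{DP22}.

\begin{lemma}\label{l:best}
If $(q,\xi)\in\Lambda$ and $0<q<q_{n+1}$, then $|\xi|\ge\lambda^{1-n}$.
\end{lemma}

\begin{proof}
Write $(q,\xi)=\alpha z_n+\beta z_{n+1}$ with $\alpha,\beta\in\Z$. The bounds on $q$ force $\alpha\ne0$ and $\alpha\beta\le0$. The second coordinates of $z_n$ and $z_{n+1}$ have opposite signs, so $|\xi|=|\alpha|\lambda^{1-n}+|\beta|\lambda^{-n}$.
\end{proof}

\begin{proposition}\label{p:long}
If $\pi(w)$ contains both $\ta$ and $\tb$, then $p>(2\delta-2)|w|$.
\end{proposition}

\begin{proof}
By \eqref{eq:Delta} and \eqref{eq:div}, the vector $(p/\delta,\Delta/\delta)$ lies in $\Lambda$. Take the least $n\ge1$ with $p/\delta<q_{n+1}$. Lemma~\ref{l:best} gives
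\begin{equation}\label{eq:far}
|\Delta|\ge\delta\lambda^{1-n}.
\end{equation}
We now bound $|w|=|\pi(w)|$ by Lemma~\ref{l:top}. If $n=1$, then $|\Delta|\ge\delta>s$, and the vectors $(1,s)$ and $(2,-1)$ give $|w|\le1$, which is false. So $n\ge2$, and $p\ge\delta q_n$ by the choice of $n$.

\begin{itemize}
\item $\delta=6$: \quad Here $\lambda^2=3+2\sqrt2<6$, so $|\Delta|>\lambda^{3-n}$ by \eqref{eq:far}. The vectors $z_{n-2}$ and $z_{n-1}$ give $|w|\le q_{n-2}+q_{n-1}-2$. As $p\ge6q_n=12q_{n-1}+6q_{n-2}$,
$$
p-10|w|\ge2(q_{n-1}-2q_{n-2}+10).
$$
This is positive, because $q_{n-1}>2q_{n-2}$ for $n\ge3$, while $q_1-2q_0=-4$.

\item $\delta\ge7$ and $n\ge4$: \quad Here $\lambda^4=\frac{7+3\sqrt5}{2}<7$, so $|\Delta|>\lambda^{5-n}$ by \eqref{eq:far}. The vectors $z_{n-4}$ and $z_{n-3}$ give $|w|<q_{n-4}+q_{n-3}=q_{n-2}$. Hence
$$
p\ge\delta q_n=\delta(2q_{n-2}+q_{n-3})>2\delta|w|.
$$

\item $\delta\ge7$ and $n\in\{2,3\}$: \quad Put $j=\lceil k/2\rceil\ge2$. Then $\delta\ge3j+1$: this is the assumption on $\delta$ if $j=2$, and follows from $\delta\ge2k\ge4j-2$ if $j\ge3$. Using $2+1/\lambda=\lambda^2<3$ and $\lambda^4<7$, we find
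$$
\lambda^2(j+1/\lambda)=(j-2)\lambda^2+\lambda^4<3j+1\le\delta.
$$
So $|\Delta|>j+1/\lambda$ by \eqref{eq:far}. The vectors $(2,-1)$ and
$$
(1,s)+(k-j)(2,-1)=\big(2(k-j)+1,\ j+1/\lambda\big)
$$
give $|w|\le2(k-j)+1\le k+1$. Since $\delta<2k+2$,
\[
p\ge\delta q_2=\delta(2k+1)>(2\delta-2)(k+1)\ge(2\delta-2)|w|.\qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:upper}]
The sequence $\xx_{2\delta}$ is balanced by Lemma~\ref{l:balanced}. Since $\ta\ta$ and $\tb\tb\tb$ do not occur in $\uu$, Propositions~\ref{p:short} and~\ref{p:long} cover every repeated word $w$. By \eqref{eq:E}, $\CR(\xx_{2\delta})\le1+\frac1{2\delta-2}$. Theorem~\ref{t:lower} gives the opposite inequality.
\end{proof}

\section{Conclusion and Open Problems}

Theorems~\ref{t:lower} and~\ref{t:upper} recover the result of \cite{DOPS22} in full: no balanced sequence over $d\ge11$ letters has critical exponent below $\frac{d-1}{d-2}$, and this value is the minimum for each even $d\ge12$. The proof also shows why twelve letters call for a slope of a different form. The fourth power of the golden ratio lies between $6$ and $7$, whereas the square of $1+\sqrt2$ is just below $6$.

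It is conjectured in \cite{DOPS22} that the bound is sharp for odd $d\ge11$ too, and a computer-verified example for $d=11$ is reported there. We have not treated sharpness for odd $d$, and we know of no proof for odd $d\ge13$. Lemma~\ref{l:top} does not depend on the colouring, which suggests the following question.
\begin{itemize}
\item[\bf Q] For which odd $d=2\delta+1$ is the bound attained by colouring the two letters of a Sturmian sequence cyclically with $\delta$ and $\delta+1$ colours?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AlBe98} P. Alessandri, V. Berth\'e, Three distance theorems and combinatorics on words, Enseign. Math. 44 (1998) 103--132.

\bibitem{Bar20} A. R. Baranwal, Decision algorithms for Ostrowski-automatic sequences, Master's thesis, University of Waterloo, 2020.

\bibitem{BaSh19} A. R. Baranwal, J. Shallit, Critical exponent of infinite balanced words via the Pell number system, WORDS 2019, arXiv:1902.00503.

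\bibitem{CaLu00} A. Carpi, A. de Luca, Special factors, periodicity, and an application to Sturmian words, Acta Inform. 36 (2000) 983--1006.

\bibitem{CMR20} J. D. Currie, L. Mol, N. Rampersad, The repetition threshold for binary rich words, Discrete Math. Theor. Comput. Sci. 22(1) (2020).

\bibitem{CuRa11} J. D. Currie, N. Rampersad, A proof of Dejean's conjecture, Math. Comp. 80 (2011) 1063--1070.

\bibitem{Dej72} F. Dejean, Sur un th\'eor\`eme de Thue, J. Combin. Theory Ser. A 13 (1972) 90--99.

\bibitem{DDP23} F. Dolce, L. Dvo\v r\'akov\'a, E. Pelantov\'a, On balanced sequences and their critical exponent, arXiv:2108.07503.

\bibitem{DMP26} L. Dvo\v r\'akov\'a, L. Mol, E. Pelantov\'a, An automated approach to structure theorems for minimally repetitive rich words, arXiv:2611.13676.

\bibitem{DOPS22} L. Dvo\v r\'akov\'a, D. Opo\v censk\'a, E. Pelantov\'a, A. M. Shur, On minimal critical exponent of balanced sequences, Theoret. Comput. Sci. 922 (2022) 158--169, arXiv:2112.02854.

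\bibitem{DP22} L. Dvo\v r\'akov\'a, E. Pelantov\'a, An upper bound on asymptotic repetitive threshold of balanced sequences via colouring of the Fibonacci sequence, arXiv:2211.11877.

\bibitem{DP23} L. Dvo\v r\'akov\'a, E. Pelantov\'a, The repetition threshold of episturmian sequences, arXiv:2309.00988.

\bibitem{Fici16} G. Fici, A. Langiu, T. Lecroq, A. Lefebvre, F. Mignosi, J. Peltom\"aki, \'E. Prieur-Gaston, Abelian powers and repetitions in Sturmian words, arXiv:1506.02797.

\bibitem{Hubert00} P. Hubert, Suites \'equilibr\'ees, Theoret. Comput. Sci. 242 (2000) 91--108.

\bibitem{MoHe38} M. Morse, G. A. Hedlund, Symbolic dynamics, Amer. J. Math. 60 (1938) 815--866.

\bibitem{Pan84} J.-J. Pansiot, \`A propos d'une conjecture de F. Dejean sur les r\'ep\'etitions dans les mots, Discrete Appl. Math. 7 (1984) 297--311.

\bibitem{Pel15} J. Peltom\"aki, Characterization of repetitions in Sturmian words: a new proof, arXiv:1411.5474.

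\bibitem{RSV19} N. Rampersad, J. Shallit, \'E. Vandomme, Critical exponents of infinite balanced words, Theoret. Comput. Sci. 777 (2019) 454--463.

\bibitem{Rao11} M. Rao, Last cases of Dejean's conjecture, Theoret. Comput. Sci. 412 (2011) 3010--3018.

\bibitem{Sla67} N. B. Slater, Gaps and steps for the sequence $n\theta \bmod 1$, Proc. Cambridge Philos. Soc. 63 (1967) 1115--1123.

\bibitem{Thue06} A. Thue, \"Uber unendliche Zeichenreihen, Norske Vid. Selsk. Skr. I Mat.-Nat. Kl. 7 (1906) 1--22.

\end{thebibliography}

\end{document}
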